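\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\def\topdf{\texorpdfstring}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title{Simplicity of non-spatial $L^p$-graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

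\begin{document}

\begin{abstract}
Let $\fA$ be the closure of a complex Leavitt path algebra $L(E)$ in a faithful representation on an $L^p$-space, $1\le p<\infty$. Instead of spatiality, we assume only that the partial permutations in $L(E)$ have bounded norms. We prove that $\fA$ is simple if and only if $L(E)$ is, that it is purely infinite if and only if $L(E)$ is, and that when both properties hold there are at most three possibilities for $\fA$. We also determine exactly when a Banach algebra completion of $L(E)$ with bounded diagonal idempotents is simple. Examples show that the simplicity theorem fails if one only asks the generators to be contractions, and that it fails on general Banach spaces even when all partial permutations are contractions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a directed graph $E$ and write $L(E)$ for its Leavitt path algebra over $\CC$. The $L^p$-graph algebra $\cO^p(E)$ of \cite{CR} is obtained by completing $L(E)$ in its spatial representations. Spatiality is an isometric condition, and in this article we replace it by an isomorphic one.

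Let $D(E)\subset L(E)$ be the \emph{diagonal}, that is, the span of the idempotents $\alpha\alpha^*$ with $\alpha$ a path. A \emph{partial permutation} is a finite sum of elements $t_i=\alpha_id_i\beta_i^*$, where $\alpha_i,\beta_i$ are paths and $d_i\in D(E)$ is idempotent, such that $t_i^*t_j=t_it_j^*=0$ for $i\ne j$. We call a representation $\rho$ of $L(E)$ on a Banach space \emph{uniformly bounded} if $\sup_t\|\rho(t)\|<\infty$, where $t$ ranges over the partial permutations. For a spatial representation this supremum is at most $1$. For a nonempty finite set $P\subset[1,\infty)$, we write $\cO^P(E)$ for the completion of $L(E)$ in the maximum of the norms of the $\cO^q(E)$, $q\in P$.

Following \cite{AGPS}, a ring $R$ is \emph{purely infinite} if none of its quotients is a division ring and each $b\in RaR$ has the form $xay$. We call a Banach algebra $\fA$ \emph{purely infinite} if it has no characters and each $b\in\ol{\fA a\fA}$ is a limit of elements $xay$; compare \cite{KR}. Simplicity of a Banach algebra refers to closed ideals. An algebra that is both simple and purely infinite is called \emph{SPI}; this agrees with the usage in \cite{CMR}. Our main theorem reads as follows.

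\begin{thm}\label{thm:main}
Let $E$ be a graph, $p\in[1,\infty)$, and $\rho$ an injective uniformly bounded representation of $L(E)$ on an $L^p$-space. Put $\fA=\ol{\rho(L(E))}$.
\begin{enumerate}
\item[i)] $\fA$ is simple if and only if $L(E)$ is simple. Moreover, whenever $E$ satisfies Condition (K), $J\mapsto\ol{\rho(J)}$ is a bijection from the ideals of $L(E)$ to the closed ideals of $\fA$.
\item[ii)] $\fA$ is purely infinite if and only if $L(E)$ is purely infinite.
\item[iii)] If $L(E)$ is SPI, there is exactly one nonempty subset $P\subset\{2,p\}$ such that $\rho$ extends to a Banach algebra isomorphism $\cO^P(E)\cong\fA$. If $p=1$ then $P=\{1\}$. If $p>1$ then every $P$ occurs.
\end{enumerate}
\end{thm}

Part i) rests on a criterion that involves no $L^p$-space. A \emph{completion} of $L(E)$ is a Banach algebra $\fA$ containing it as a dense subalgebra. It has \emph{bounded diagonal} if the idempotents of $D(E)$ form a bounded set. A \emph{ghost} is a nonzero element of $\bigcap_{n\ge1}c^n\fA(c^*)^n$, for some closed path $c$.

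\begin{thm}\label{thm:ghost}
Let $\fA$ be a completion of $L(E)$ with bounded diagonal.
\begin{enumerate}
\item[i)] $\fA$ is simple if and only if $L(E)$ is simple and $\fA$ has no ghosts.
\item[ii)] Suppose that $E$ satisfies Condition (K). Then $J\mapsto\ol J$ is a bijection from the ideals of $L(E)$ to the closed ideals of $\fA$ if and only if $\fA$ has no ghosts.
\end{enumerate}
\end{thm}

One may ask whether Theorem \ref{thm:main} i) survives with less boundedness, or on an arbitrary Banach space. Let $\cR_n$ be the graph with one vertex and loops $e_1,\dots,e_n$, where $2\le n\le\infty$. The algebra $L_n=L(\cR_n)$ is SPI.

\begin{thm}\label{thm:examples}
In each of the following classes there is a unital representation $\rho$ of $L_2$ such that $\ol{\rho(L_2)}$ is not simple.
\begin{enumerate}
\item[i)] Representations on $\ell^p$, for any given $p\in[1,\infty)\setminus\{2\}$, in which $e_1,e_2,e_1^*,e_2^*$ are contractions.
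\item[ii)] Representations on $\ell^p$, for any given $p\in[1,\infty)$, in which all diagonal idempotents are contractions.
\item[iii)] Representations on Banach spaces in which all partial permutations are contractions.
\end{enumerate}
\end{thm}

We do not decide whether, on $L^p$, it is enough to bound both the diagonal idempotents and the monomials $\alpha\beta^*$.

For spatial representations of $L_n$, $n<\infty$, Phillips proved that the norm is unique \cite[Theorem 8.7]{Ph1} and that the closure is SPI \cite[Theorem 5.14]{Ph2}. Corti\~nas, Montero and Rodr\'iguez \cite[Theorem 1.1]{CMR} showed, for countable $E$, that $\cO^p(E)$ is simple, respectively SPI, exactly when $L(E)$ is. Their theorem is contained in the spatial case of Theorem \ref{thm:main}. Uniqueness theorems for spatial representations of general graphs are due to Gardella and Tinghammar \cite{GT}, and Daws and Horv\'ath \cite{DH} proved that an $\ell^1$-completion of $L_2$ is SPI. For pure infiniteness without simplicity, see \cite{HS} for $C^*(E)$ and \cite{AGPS,AAS} for $L(E)$.

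The most general earlier results known to us are those of Bardadyn, Kwa\'sniewski and McKee \cite{BKM}. They extend \cite{CMR} to $\cO^P(E)$, and give criteria for simplicity and simple pure infiniteness of reduced and essential Banach algebras of \'etale groupoids. For a Hausdorff groupoid, such algebras are defined by requiring that each element be determined by its coefficient function on the groupoid. We do not assume this property. Under Condition (K), we show that it is equivalent to the absence of ghosts and that it is automatic for uniformly bounded representations on $L^p$. Theorem \ref{thm:examples} iii) shows that it is not automatic on other spaces.

Several of our tools come from elsewhere. Compression to small neighbourhoods of a point is used for groupoid $C^*$-algebras in \cite{CN}. The term ``ghost'' and the multipliers of Lemma \ref{lem:cut} are modelled on the theory of uniform Roe algebras \cite{CW,CD}. The splitting of a norm into an $\ell^p$-part and a Hilbertian part in Section \ref{sec:three} follows the analysis of symmetric sequences in $L^p$ in \cite{Ros,JMST}. The last example builds on Malliavin's disproof of spectral synthesis \cite{Mal}, in the probabilistic form due to Kahane \cite{Kah}.

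Here is the plan of the article. Section \ref{sec:prelis} sets up the groupoid model of $L(E)$. Theorem \ref{thm:ghost} is proved in Section \ref{sec:diag}, and pure infiniteness is treated in Section \ref{sec:pi}. In Section \ref{sec:three} we compute the norm of a uniformly bounded $L^p$-representation when $L(E)$ is SPI (Theorem \ref{thm:three}). Section \ref{sec:ex} contains the proof of Theorem \ref{thm:examples}, and Section \ref{sec:final} that of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelis}

Our conventions on graphs are those of \cite{AAS,CMR}. Graphs are nonempty and need not be countable, and ideals are two-sided. We abbreviate $L=L(E)$ and $D=D(E)$. Closed paths have positive length. A \emph{return path} at a vertex $w$ is a closed path based at $w$ that does not visit $w$ in between. We call $w$ \emph{branching} if it has at least two return paths. \emph{Condition (K)} says that the base of every closed path is branching. Two paths are \emph{incomparable} if neither is an initial segment of the other.

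Let $X$ consist of the infinite paths and of the finite paths that end at a sink or an infinite emitter. Let $Z(\alpha)\subset X$ be the set of paths beginning with $\alpha$. The sets $Z(\alpha)\setminus(Z(\alpha f_1)\cup\dots\cup Z(\alpha f_n))$, with $f_i$ edges and $n\ge0$, are compact and form a basis of a Hausdorff topology. The \emph{graph groupoid} $G$ is the union of the sets
\[
Z(\alpha,\beta)=\{(\alpha z,|\alpha|-|\beta|,\beta z):z\in Z(r(\alpha))\},\qquad r(\alpha)=r(\beta).
\]
Here $(x,k,y)$ is an arrow with source $y$ and range $x$, and $(x,k,y)(y,l,z)=(x,k+l,z)$. It is an ample Hausdorff groupoid with unit space $X$. Sending $\alpha\beta^*$ to the characteristic function of $Z(\alpha,\beta)$ identifies $L$ with the convolution algebra of locally constant, compactly supported functions on $G$; see \cite{Rig}. Then $D$ consists of the functions supported on $X$, and the set $\cT$ of partial permutations consists of the characteristic functions of the compact open bisections.

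The letters $K,V,W$ always denote compact open subsets of $X$, and partitions are finite partitions into such sets. We write $V\downarrow x$ for limits along the neighbourhoods $V$ of $x$. If $x$ is infinite, the sets $Z(\alpha)\ni x$ form a neighbourhood basis. Let $\Gamma_x$ be the isotropy group at $x$. We call $x$ \emph{periodic} if $\Gamma_x\neq\{x\}$, which happens exactly when $x=\mu c^\infty$ for a closed path $c$. By compactness, for $b\in L$,
\begin{equation}\label{eq:pinch}
b|_{\Gamma_x}=0\ \Longrightarrow\ 1_Vb1_V=0\text{ for all small }V\ni x.
\end{equation}
If $\supp b$ is covered by the supports of $t_1,\dots,t_n\in\cT$, then by making this cover disjoint we can write
\begin{equation}\label{eq:decomp}
b=\sum_id_it_i\qquad(d_i\in D),
\end{equation}
where each $d_i(x)$ is either $0$ or the value of $b$ at an arrow with range $x$.

For an open invariant set $U\subset X$, let $L_U$ be the ideal generated by the $1_V$ with $V\subset U$. It consists of the functions supported on arrows with range in $U$. If $J$ is an ideal of $L$, or of an algebra containing $L$, then $U_J=\bigcup\{V:1_V\in J\}$ is open and invariant, and $L_{U_J}\subset J$.

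\begin{lem}\label{lem:parallel}
If $C\subset G$ is compact, then the set $\Sigma(C)$ of pairs $(x,y)$ such that $C$ contains two distinct arrows from $y$ to $x$ is finite.
\end{lem}
\begin{proof}
Cover $C$ by finitely many sets $Z(\alpha,\beta)$. Suppose that $(x,k,y)\in Z(\alpha,\beta)$ and $(x,l,y)\in Z(\alpha',\beta')$ with $k\ne l$. Then $(x,k-l,x)$ lies in $Z(\alpha,\beta)Z(\beta',\alpha')$, which has the form $Z(\mu,\nu)$ with $|\mu|\ne|\nu|$. The equation $\mu z=\nu z$ has at most one solution. So the four paths determine $x$, and then also $y$.
\end{proof}

\begin{lem}\label{lem:branch}
Let $c$ be a closed path based at $w$.
\begin{enumerate}
\item[i)] Suppose that $w$ is branching. Then there is a closed path $d$ at $w$ such that $c,dc,d^2c,\dots$ are pairwise incomparable. The point $c^\infty$ is not isolated in its orbit, and $Z(w)$ contains a nonperiodic path that visits $w$ infinitely often.
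\item[ii)] If $w$ is not branching, then $Z(w)$ meets the closure of the orbit of $c^\infty$ only in $c^\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Closed paths at $w$ factor uniquely into return paths, and so do paths in $Z(w)$ that visit $w$ infinitely often. This gives ii). For i), let $d$ be a return path other than the first factor of $c$. The points $c^kdc^\infty$ differ from $c^\infty$ and converge to it. A word in two return paths that is not eventually periodic gives the required nonperiodic path.
\end{proof}

\begin{lem}\label{lem:K}
Suppose that $E$ satisfies Condition (K). For $b\in L$ and $x\in X$ there is a set $V$ meeting the orbit of $x$ such that $1_Vb1_V=b(x)1_V$. Consequently every ideal $J$ of $L$ equals $L_{U_J}$.
\end{lem}
\begin{proof}
There is a point $x'$ in the orbit of $x$ such that $b(x')=b(x)$ and $b$ vanishes on $\Gamma_{x'}\setminus\{x'\}$. Indeed, take $x'=x$ if $x$ is not periodic, and use Lemmas \ref{lem:parallel} and \ref{lem:branch} i) otherwise. Now apply \eqref{eq:pinch} at $x'$. If $b\in J$ is nonzero at an arrow with range $x$, then $(bt^*)(x)\ne0$ for some $t\in\cT$, and the first assertion gives $x\in U_J$.
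\end{proof}

We call $G$ \emph{minimal} if $\emptyset$ and $X$ are its only open invariant sets. In this language the algebraic simplicity theorems take the following form.

\begin{thm}[{\cite[Theorems 2.9.1 and 3.1.10]{AAS}}]\label{thm:record}
$L$ is simple if and only if $G$ is minimal and $E$ satisfies Condition (K). It is SPI if and only if, in addition, $E$ has a closed path.
\end{thm}

Finally, let $F\subset E$ be a finite subgraph. Put $K_F=\bigcup_{v\in F^0}Z(v)$, and let $L_F$ be the span of the $\alpha\beta^*$ with $\alpha,\beta$ paths in $F$. The algebra $L$ is the directed union of the subalgebras $L_F$. For $x\in K_F$, let $\ell(x)\le\infty$ be the length of the longest initial segment of $x$ that lies in $F$. For $j\ge0$ write
\[
x=\mu_j(x)\tau_j(x),\qquad|\mu_j(x)|=\min(j,\ell(x)).
\]
The map $\mu_j$ is locally constant and $\tau_j:K_F\to K_F$ is continuous. For each path $\alpha$ in $F$,
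\begin{equation}\label{eq:shift}
\mu_{j+|\alpha|}(\alpha z)=\alpha\mu_j(z),\qquad\tau_{j+|\alpha|}(\alpha z)=\tau_j(z).
\end{equation}

\section{Completions with bounded diagonal}\label{sec:diag}

In this section and the next, $\fA$ is a completion of $L$ with bounded diagonal. A function in $D$ with values in $[0,1]$ is a convex combination of idempotents. Hence the elements $\lambda+d$ with $d\in D$, $|\lambda|\le1$ and $\sup_x|\lambda+d(x)|\le1$ form a bounded semigroup in the unitization of $\fA$. Any bounded semigroup lies in the unit ball of an equivalent algebra norm \cite[\S4]{BD}. So we may and do assume that
\[
\|d\|\le\|d\|_\infty\quad(d\in D),\qquad\|1-1_V\|\le1.
\]
The $1_K$ then form a contractive approximate unit. A ghost is the same thing as an element $a\ne0$ such that $a=1_Va1_V$ for all neighbourhoods $V$ of some point $c^\infty$.

\begin{lem}\label{lem:proper}
Let $U$ be open and invariant. If $1_V\in\ol{L_U}$ then $V\subset U$.
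\end{lem}
\begin{proof}
Let $x\in V\setminus U$ and $b\in L_U$. For small $W\ni x$ we have $1_W(1_V-b)=1_W$, and so $\|1_V-b\|\ge1$.
\end{proof}

\begin{lem}\label{lem:coef}
Suppose that $E$ satisfies Condition (K). For each $g\in G$, the map $b\mapsto b(g)$ extends to a functional on $\fA$, and
\[
|a(g)|\le\|a\|\,\|t^*\|\qquad(a\in\fA,\ t\in\cT,\ g\in\supp t).
\]
The function $g\mapsto a(g)$ is continuous. If $a$ belongs to a closed ideal $I$, then $a(g)=0$ whenever the range of $g$ is outside $U_I$.
\end{lem}
\begin{proof}
Let $I$ be a closed ideal, $x\notin U_I$ and $b\in L$, and take $V$ as in Lemma \ref{lem:K}. The idempotent $1_V$ is not in $I$, so it has norm at least $1$ in $\fA/I$. Thus $|b(x)|\le\dist(b,I)$. If $g\in\supp t$ has range $x$, then $b(g)=(bt^*)(x)$, whence $|b(g)|\le\dist(b,I)\|t^*\|$. The case $I=0$ gives the first two assertions, and the general case gives the last.
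\end{proof}

The next lemma replaces the gauge action, which need not extend to $\fA$. What matters is that the set $C$ is chosen before the approximant $b$.

\begin{lem}\label{lem:cut}
Let $a\in\fA$ and $\epsilon>0$. There are $t_1,\dots,t_k\in\cT$ such that $C=\bigcup_i\supp t_i$ has the following property. If $b\in L$ and $W\times W'$ is disjoint from $\Sigma(C\cup\supp b)$, then there is $b'\in1_WL1_{W'}$, supported in $C$, with $|b'|\le|b|$ pointwise and
\[
\|1_Wa1_{W'}-b'\|\le\epsilon+2\|a-b\|.
\]
\end{lem}
\begin{proof}
Choose $F$ and $a_0\in L_F$ with $\|a-a_0\|<\epsilon/4$. Write $a_0$ as a combination of monomials $\alpha\beta^*$, with $\alpha,\beta$ paths in $F$ of length at most $n$. For $N>n$, a partition $\cQ$ of $K_F$ and $Q\in\cQ$, define $f_Q\in D$ to be zero off $K_F$ and
\[
f_Q(x)=\big(\#\{0\le j<N:\tau_j(x)\in Q\}/N\big)^{1/2}\qquad(x\in K_F).
\]
Then $\sum_Qf_Q^2=1_{K_F}$. Put $\Psi(a')=\sum_Qf_Qa'f_Q$ for $a'\in\fA$. By Grothendieck's inequality \cite{Pi2}, every bilinear form $\phi$ on $(D,\|\cdot\|_\infty)$ of norm at most $1$ satisfies $|\sum_Q\phi(f_Q,f_Q)|\le2\|\sum_Qf_Q^2\|_\infty$. Applying this to the forms $(d,d')\mapsto\psi(da'd')$, $\psi\in\fA^*$, we get $\|\Psi\|\le2$.

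On $L$, the map $\Psi$ multiplies the value at $(x,l,y)$ by $m(x,y)=\sum_Qf_Q(x)f_Q(y)\in[0,1]$. By \eqref{eq:shift}, on $\supp a_0$ we have
\[
m(x,y)\ge\sum_Q\min(f_Q(x)^2,f_Q(y)^2)\ge1-n/N.
\]
By \eqref{eq:decomp} we can therefore fix $N$ so that $\|\Psi(a_0)-a_0\|<\epsilon/4$ for every $\cQ$. Then $\|\Psi(a)-a\|\le\epsilon$ for every $\cQ$. Let the $t_i$ be the monomials $\alpha\beta^*$ with $\alpha,\beta$ paths in $F$ of length less than $N$.

Now let $b,W,W'$ be as in the statement. Consider the compact set $H$ of arrows $(x,l,y)\in\supp b\setminus C$ with $x\in W\cap K_F$ and $y\in W'\cap K_F$. For such an arrow, $\tau_i(x)\ne\tau_j(y)$ for all $i,j<N$. Otherwise $C$ would contain an arrow from $y$ to $x$, and $(x,y)$ would lie in $\Sigma(C\cup\supp b)$. So these pairs $(\tau_i(x),\tau_j(y))$ form a compact set that misses the diagonal of $K_F\times K_F$. Choose $\cQ$ so that it misses every $Q\times Q$. Then $m$ vanishes on $H$, and $b'=1_W\Psi(b)1_{W'}$ has the required properties.
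\end{proof}

When using Lemma \ref{lem:cut} we put $M=\sum_i(\|t_i\|+\|t_i^*\|)$. By \eqref{eq:decomp}, $\|b'\|\le M\|b'\|_\infty$. Under Condition (K), Lemma \ref{lem:coef} gives
\begin{equation}\label{eq:small}
|b(g)|\le M\|a-b\|\qquad\text{if }g\in C\text{ and }a(g)=0.
\end{equation}

\begin{lem}\label{lem:limit}
Suppose that $E$ satisfies Condition (K) and that $a\in\fA$ vanishes on $\Gamma_x$. Then $1_Va1_V$ converges as $V\downarrow x$. The limit is zero if $x$ is not periodic or if $\fA$ has no ghosts.
\end{lem}
\begin{proof}
Given $\epsilon>0$, take $C$ and $M$ as above. Choose $b\in L$ such that $\delta=\|a-b\|$ satisfies $(2+M^2)\delta<\epsilon$. By \eqref{eq:small}, the compact set $\{g\in C:|b(g)|>M\delta\}$ misses $\Gamma_x$. So for small $V\ni x$ it contains no arrow with both ends in $V$. By Lemma \ref{lem:parallel} we may also assume that $V\times V$ meets $\Sigma(C\cup\supp b)$ at most in $(x,x)$. For $x\in V'\subset V$ we have
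\[
1_Va1_V-1_{V'}a1_{V'}=1_{V\setminus V'}a1_V+1_{V'}a1_{V\setminus V'}.
\]
Lemma \ref{lem:cut} applies to both summands and bounds each by $\epsilon+2\delta+M^2\delta<2\epsilon$. Thus the net converges, say to $a'$, and $a'=1_Va'1_V$ for all $V\ni x$.

If $x$ is not periodic, \eqref{eq:pinch} gives $\|a'\|\le\|a-b\|+|b(x)|\le2\|a-b\|$ for all $b\in L$, so $a'=0$. If $x=\mu c^\infty$ and $a'\ne0$, then $\mu^*a'\mu$ is a ghost.
\end{proof}

\begin{prop}\label{prop:ideals}
If $E$ satisfies Condition (K) and $\fA$ has no ghosts, then every closed ideal $I$ of $\fA$ equals $\ol{L_{U_I}}$.
\end{prop}
\begin{proof}
Put $U=U_I$ and $I_0=\ol{L_U}\subset I$, and let $a\in I$. We first show that
\begin{equation}\label{eq:onesided}
\lim_{V\downarrow x}\dist(1_Va,I_0)=0\qquad(x\in X).
\end{equation}
This is clear for $x\in U$. Let $x\notin U$, $\eta>0$, and $b\in L$ with $\|a-b\|<\eta$. Let $y_1,\dots,y_m$ be the distinct sources of the arrows in $\supp b$ with range $x$. Choose $s_j\in\cT$ whose support contains an arrow from $x$ to $y_j$. By Lemma \ref{lem:coef}, $as_j$ vanishes on $\Gamma_x$. So by Lemma \ref{lem:limit}, $1_Va(s_j1_Vs_j^*)\to0$ as $V\downarrow x$. For small $V$, the $s_j1_Vs_j^*$ are the characteristic functions of disjoint neighbourhoods of the $y_j$. Hence there are $V\ni x$ and $W\supset\{y_1,\dots,y_m\}$ with $\|1_Va1_W\|<\eta$. After shrinking $V$ we also have $1_Vb(1-1_W)=0$, and then $\|1_Va\|<2\eta$. This proves \eqref{eq:onesided}.

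Given $\epsilon>0$, take $C$ and $M$ for $a$. Choose $b\in L$ such that $\delta=\|a-b\|$ satisfies $(2+M^2)\delta<\epsilon$. By Lemma \ref{lem:parallel} and \eqref{eq:onesided}, there is a set $V$ containing the first coordinates of all pairs in $\Sigma(C\cup\supp b)$ such that $\dist(1_Va,I_0)<\epsilon$. Choose $K\supset V$ with $\|a-1_Ka1_K\|<\epsilon$, and apply Lemma \ref{lem:cut} with $W=K\setminus V$ and $W'=K$. Write $b'=\sum d_it_i$ as in \eqref{eq:decomp}. By Lemma \ref{lem:coef} and \eqref{eq:small}, the compact open set $\{|d_i|>M\delta\}$ lies in $U$. Thus $\dist(d_i,I_0)\le M\delta$ and $\dist(b',I_0)\le M^2\delta$. Altogether
\[
\dist(a,I_0)\le3\epsilon+(2+M^2)\delta<4\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ghost}]
Assume Condition (K). If there are no ghosts, then $J\mapsto\ol J$ is bijective by Lemmas \ref{lem:K} and \ref{lem:proper} and Proposition \ref{prop:ideals}. For the converse, note that the elements $a$ with $a(g)=0$ for all $g$ form a closed ideal $I$ with $I\cap L=0$. A ghost at $c^\infty$ vanishes at all arrows whose range is not $c^\infty$. These arrows are dense, because $c^\infty$ is not isolated. So every ghost lies in $I$. If there is one, then $I$ is a nonzero proper closed ideal that is not the closure of an ideal of $L$. This proves ii), and it proves i) when $L$ is simple.

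Suppose that $L$ is not simple. If $G$ is not minimal, then $\fA$ is not simple by Lemma \ref{lem:proper}. If $G$ is minimal, then Condition (K) fails, and by Lemma \ref{lem:branch} ii) we have $Z(w)=\{c^\infty\}$ for some closed path $c$ at a vertex $w$. Then $wLw\cong\CC[\Z]$, so $w\fA w$ is an infinite-dimensional unital commutative Banach algebra. Let $\mathfrak m$ be a maximal ideal of it. The closed ideal $I$ of $\fA$ generated by $\mathfrak m$ satisfies $wIw=\mathfrak m$, so it is nonzero and proper.
\end{proof}

We shall need one sufficient condition for the absence of ghosts. For $z\in\T$, the gauge automorphism $\gamma_z$ of $L$ multiplies the value at $(x,k,y)$ by $z^k$.

\begin{lem}\label{lem:gauge}
If $E$ satisfies Condition (K) and the $\gamma_z$ are uniformly bounded for the norm of $\fA$, then $\fA$ has no ghosts.
\end{lem}
\begin{proof}
The gauge action extends to a continuous action on $\fA$. Suppose that $a=1_Va1_V$ for all $V\ni x=c^\infty$. Each $a_k=\int_\T z^{-k}\gamma_z(a)\,dz$ has the same property, so it vanishes on $G$, as seen above. It is also a limit of elements $b\in L$ of degree $k$. If $g=(x,k,x)$ is an arrow, fix $t\in\cT$ with $t(g)=1$. By \eqref{eq:pinch}, $1_Vb1_V=b(g)1_Vt1_V$ for small $V$, so $\|a_k\|\le\|a_k-b\|+|b(g)|\,\|t\|$. If $g$ is not an arrow, the same holds without the last term. Letting $b\to a_k$ gives $a_k=0$, and then $a=0$ by Fej\'er's theorem.
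\end{proof}

\section{Purely infinite completions}\label{sec:pi}

For matrices $a,b$ over an algebra $R$, write $b\precsim a$ if $b=xay$ for some matrices $x,y$ over the unitization of $R$.

\begin{lem}\label{lem:absorb}
Let $a,e\in R$ with $e$ idempotent. If $e\oplus e\precsim e\precsim a$, then $a\oplus e\precsim a$.
\end{lem}
\begin{proof}
Write $e=xay$ with $x=ex$ and $y=ye$, and put $a'=a-ayxa$. Then
\[
a=a'+(ay)e(xa),\qquad
\begin{pmatrix}1-ayx\\x\end{pmatrix}a\begin{pmatrix}1-yxa&y\end{pmatrix}=\begin{pmatrix}a'&0\\0&e\end{pmatrix}.
\]
Hence $a\oplus e\precsim a'\oplus e\oplus e\precsim a'\oplus e\precsim a$.
\end{proof}

Consider the following condition on $E$.
\begin{itemize}
\item[$(*)$] Whenever $U'\subsetneq U$ are open invariant sets, $U\setminus U'$ contains a point $c^\infty$ with $c$ a closed path at a branching vertex.
\end{itemize}
Note that if an open invariant set contains a path that visits $w$ infinitely often, then it contains $Z(w)$.

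\begin{thm}\label{thm:pi}
Let $\fA$ be a completion of $L$ with bounded diagonal.
\begin{enumerate}
\item[i)] If $L$ or $\fA$ is purely infinite, then $(*)$ holds.
\item[ii)] If $(*)$ holds, then $E$ satisfies Condition (K) and $L$ is purely infinite. If in addition $\fA$ has no ghosts, then $\fA$ is purely infinite.
\end{enumerate}
\end{thm}
\begin{proof}
i) Suppose that $(*)$ fails for $U'\subsetneq U$. We claim that there are an open invariant set $U_0$ and a point $x\notin U_0$ such that, for small $V\ni x$, the algebra $1_V(L/L_{U_0})1_V$ is commutative or locally finite-dimensional.

If $U\setminus U'$ has a periodic point, it contains some $x=c^\infty$ whose base is not branching. Let $U_0$ be the complement of the orbit closure of $x$. By Lemma \ref{lem:branch} ii), the algebra in question is $\CC[\Gamma_x]$.

Otherwise take $U_0=U'$, any $x\in U\setminus U'$, and $x\in V\subset U$. Let $F$ be a finite subgraph with $1_V\in L_F$. The compact set $V\setminus U'$ contains no infinite path of $F$. Such a path would be nonperiodic, so it would visit a branching vertex $w$ infinitely often. Then $Z(w)$ would lie in $U$ but not in $U'$, and for any closed path $c$ at $w$ we would have $c^\infty\in U\setminus U'$. By compactness, the function $\ell$ attached to $F$ is bounded on $V\setminus U'$. So all but finitely many of the elements $1_V\alpha\beta^*1_V$ that span $1_VL_F1_V$ lie in $L_{U'}$. This proves the claim.

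If the orbit of $x$ is $\{x\}$, then $\fA/\ol{L_{X\setminus\{x\}}}$ is unital and commutative, and it is nonzero by Lemma \ref{lem:proper}. So both $\fA$ and $L$ have a character. Otherwise, for small $V\ni x$, there is $t\in\cT$ such that $t^*t=e:=1_V$ and $et=0$. We have $e+tt^*\in LeL$ and $e\oplus e\precsim e+tt^*$. Put $\fB=e(\fA/\ol{L_{U_0}})e$, which is nonzero by Lemma \ref{lem:proper}. If $L$ or $\fA$ were purely infinite, the identity of $M_2(\fB)$ would be a limit of products of a column and a row over $\fB$. By the claim, some such product would then be invertible over a unital subalgebra of $\fB$ that is commutative or finite-dimensional. This is impossible, by a determinant or a dimension count.

ii) If Condition (K) fails, Lemma \ref{lem:branch} ii) gives a discrete orbit $O$ that is open in its closure. By Lemma \ref{lem:branch} i), the sets $U'=X\setminus\ol O$ and $U=U'\cup O$ violate $(*)$. So Condition (K) holds.

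Condition $(*)$ also implies that each $L_U$ is generated as an ideal by the branching vertices $w$ with $Z(w)\subset U$. Two distinct return paths show that $w\oplus w\precsim w$, so such a vertex vanishes in every division ring. Taking $U=X$, we see that no quotient of $L$ is a division ring and that $\fA$ has no characters.

Let $R=L$, or let $R=\fA$ if $\fA$ has no ghosts, and let $a\in R$. The ideal, respectively the closed ideal, generated by $a$ is $L_U$, respectively $\ol{L_U}$, for some $U$. It suffices to show that $b\precsim a$ in $R$ for all $b\in L_U$; multiplying by a local unit for $b$ then moves the two factors into $R$.

Let $w$ be branching with $Z(w)\subset U$, and let $x\in Z(w)$ be a nonperiodic path that visits $w$ infinitely often. Since $w(x)=1$, there are $b_1,b_2\in L$ with $(b_1ab_2)(x)=1$. Let $\mu$ be a long initial segment of $x$ ending at $w$, and put $e=\mu\mu^*$. If $R=L$, then $eb_1ab_2e=e$ by \eqref{eq:pinch}. If $R=\fA$, then $\|eb_1ab_2e-e\|<1$ by Lemma \ref{lem:limit}. In both cases $w=\mu^*e\mu\precsim a$. Any $b\in L_U$ satisfies $b\precsim w_1\oplus\dots\oplus w_n$ for vertices $w_i$ of this kind, possibly repeated. Lemma \ref{lem:absorb}, applied $n$ times, gives $b\precsim a$.
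\end{proof}

\section{The \topdf{$L^p$}{Lp}-operator norms of an SPI graph}\label{sec:three}

For $x\in X$, let $G_x$ be the set of arrows with source $x$. The regular representation $\lambda_x$ sends $a\in L$ to the matrix $(a(gh^{-1}))_{g,h\in G_x}$. We write $\|A\|_q$ for the $\ell^q$-operator norm of a matrix $A$, and put
\[
\|a\|_q=\sup_{x\in X}\|\lambda_x(a)\|_q\qquad(a\in L,\ 1\le q<\infty).
\]
These norms are gauge invariant. For countable $E$, $\|\cdot\|_q$ is the norm of $\cO^q(E)$, because $G$ is amenable; see \cite[Sections 2 and 7]{BKM}. For uncountable $E$ we take this as the definition. Our goal is the following.

\begin{thm}\label{thm:three}
Suppose that $L$ is SPI, and let $\rho$ be a nonzero uniformly bounded representation of $L$ on an $L^p$-space $Y$, $1\le p<\infty$. Then $\|\rho(\cdot)\|$ is equivalent to $\max_{q\in P}\|\cdot\|_q$ for some nonempty $P\subset\{2,p\}$. If $p=1$, one can take $P=\{1\}$.
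\end{thm}

The formula $a^\top(g)=a(g^{-1})$ defines an anti-automorphism of $L$ that preserves $\cT$, and $\|a^\top\|_q=\|a\|_{q'}$ for conjugate exponents. Passing to the representation $a\mapsto\rho(a^\top)'$ on the dual of $Y$ reduces the case $1<p<2$ to the case $p>2$. So in the rest of this section $L$ is SPI and either $p=1$ or $p\ge2$.

We write $a\xi$ for $\rho(a)\xi$ and put $Y_0=\bigcup_K1_KY$. The symbols $\lesssim$ and $\approx$ hide constants that depend only on $p$ and $\sup_{t\in\cT}\|\rho(t)\|$.

\begin{lem}\label{lem:copies}
For all $K$ and all $V\ne\emptyset$ there are $t_1,t_2,\ldots\in\cT$ with $1_Vt_k=t_k$ and $t_k^*t_l=\delta_{kl}1_K$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:record} there is a closed path $c$ at a branching vertex $w$, and all orbits are dense. So $V$ contains some $Z(\alpha)$ with $r(\alpha)=w$, and $K$ has a partition into sources of bisections with ranges in $Z(w)$. Compose these bisections with distinct paths $\alpha d^jc$, where $d$ is as in Lemma \ref{lem:branch}.
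\end{proof}

For a finite family $\xi=(\xi_i)$ in $Y_0$, set
\[
\langle\xi\rangle=\sup\Big\{\big\|\sum_it_i\xi_i\big\|:t_i\in\cT,\ t_i^*t_j=0\text{ for }i\ne j\Big\}.
\]
If $(t_i)$ and $(t_i')$ are two such families, then $\sum t_i't_i^*\in\cT$. Hence, for $(t_i)$ as in the definition,
\begin{equation}\label{eq:any}
\langle\xi\rangle\approx\big\|\sum_it_i\xi_i\big\|\qquad\text{whenever }t_i^*t_i\xi_i=\xi_i\text{ for all }i.
\end{equation}
Let $\xi^{(m)}$ be the family $\xi$ repeated $m$ times. Define
\[
[\xi]=\limsup_{m\to\infty}m^{-1/2}\langle\xi^{(m)}\rangle\quad\text{if }p>2,\qquad[\xi]=0\quad\text{if }p\in\{1,2\}.
\]
For a fixed index set this is a seminorm; it is finite by the next lemma.

\begin{lem}\label{lem:split}
Let $\xi=(\xi_1,\dots,\xi_n)$ be a family in $1_KY$.
\begin{enumerate}
\item[i)] $\langle\xi\rangle^p\approx\sum_i\|\xi_i\|^p+[\xi]^p$.
\item[ii)] $[(s_i\xi_i)_i]\le[\xi]$ for all $s_i\in\cT$.
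\item[iii)] If $\cP$ is a partition of $K$ and $\xi'=(1_V\xi_i)_{V\in\cP,\,i}$, then $\langle\xi'\rangle\approx\langle\xi\rangle$ and $[\xi']\approx[\xi]$.
\item[iv)] If $A$ is an $m\times n$ matrix over $\CC$ or over $D$, then $[A\xi]\lesssim\sup_{x}\|A(x)\|_2\,[\xi]$.
\end{enumerate}
\end{lem}
\begin{proof}
Part ii) follows from the definition. Part iii) follows from \eqref{eq:any}, applied to families $(t_i)$ and $(t_i1_V)$. For the rest, take $t_1,t_2,\dots$ as in Lemma \ref{lem:copies}. A sum $\sum\pm t_kt_k^*$ is a difference of two elements of $\cT$. So for distinct $k_i$ and any signs $\epsilon_i$,
\begin{equation}\label{eq:signs}
\big\|\sum_i\epsilon_it_{k_i}\xi_i\big\|\approx\langle\xi\rangle.
\end{equation}
For $p=2$, averaging over the signs gives i).

For $p=1$ we use an argument of Lindenstrauss and Pe\l czy\'nski \cite{LP}. Choose norm one functionals $\phi_i$ with $\phi_i(t_i\xi_i)=\|t_i\xi_i\|$, and define $T:Y\to\ell^2_n$ by $T\eta=(\phi_i(t_it_i^*\eta))_i$. Since $L^1$ has cotype $2$, we have $\|T\|\lesssim1$. By Grothendieck's theorem, $T$ is absolutely summing with constant at most $2\|T\|$. Therefore
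\[
\sum_i\|t_i\xi_i\|=\sum_i\|Tt_i\xi_i\|\lesssim\sup_{|z_i|\le1}\big\|\sum_iz_it_i\xi_i\big\|\lesssim\langle\xi\rangle.
\]
The reverse estimate is the triangle inequality.

Now let $p>2$, and put
\[
\sigma_M(\xi)=\Big\|\Big(\frac1M\sum_{k\le M}\sum_i|t_k\xi_i|^2\Big)^{1/2}\Big\|_{L^p},\qquad\sigma(\xi)=\limsup_{M\to\infty}\sigma_M(\xi).
\]
Rosenthal's inequality \cite{Ros} states that independent symmetric random variables satisfy
\[
\Ex\big|\sum X_i\big|^p\approx\sum\Ex|X_i|^p+\big(\sum\Ex|X_i|^2\big)^{p/2}.
\]
Choose signs $\epsilon_i$ and indices $k_i\in\{1,\dots,M\}$ uniformly and independently. Applying the inequality at each point of the measure space and integrating, we obtain
\[
\Ex\big\|\sum_i\epsilon_it_{k_i}\xi_i\big\|^p\approx\sum_i\|\xi_i\|^p+\sigma_M(\xi)^p.
\]
The norms on the left are bounded independently of $M$, and the $k_i$ are distinct with probability tending to $1$. By \eqref{eq:signs}, $\langle\xi\rangle^p\approx\sum_i\|\xi_i\|^p+\sigma(\xi)^p$. For the family $\xi^{(m)}$ this reads
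\[
\langle\xi^{(m)}\rangle^p\approx m\sum_i\|\xi_i\|^p+m^{p/2}\sigma(\xi)^p.
\]
Hence $[\xi]\approx\sigma(\xi)$, which proves i). For scalar $A$ we have $\sigma_M(A\xi)\le\|A\|_2\sigma_M(\xi)$, which proves iv) in that case. For $A$ over $D$, take a partition of $K$ on whose sets $A$ is constant. In the notation of iii), $(A\xi)'$ is the image of $\xi'$ under a block diagonal scalar matrix whose blocks are values of $A$. This gives the general case.
\end{proof}

In particular, if $\xi\in1_KY$ is a single vector and $\cP$ is a partition of $K$, then
\begin{equation}\label{eq:norm}
\|\xi\|^p\approx\sum_{V\in\cP}\|1_V\xi\|^p+[\xi]^p.
\end{equation}

\begin{lem}\label{lem:upper}
For $a\in L$ and $\xi\in Y_0$,
\[
[a\xi]\lesssim\|a\|_2[\xi],\qquad\|a\xi\|\lesssim\|a\|_p\|\xi\|+\|a\|_2[\xi].
\]
\end{lem}
\begin{proof}
We use the approximate factorization familiar from the proof that amenable groupoids have nuclear $C^*$-algebras \cite[Section 5.6]{BO}, once for each of the exponents $2$ and $p$.

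Write $a$ as a combination of monomials $\alpha\beta^*$, with $\alpha,\beta$ paths of length at most $n$ in a finite subgraph $F$. Fix $N>n$, and let $\mu,\nu$ run over the paths in $F$ of length less than $N$. Define $h_\mu\in D$ to be zero off $K_F$ and
\[
h_\mu(x)=\#\{0\le j<N:\mu_j(x)=\mu\}/N\qquad(x\in K_F),
\]
so that $\sum_\mu h_\mu=1_{K_F}$. Let $a_{\mu\nu}\in D$ be the restriction of $\mu^*a\nu$ to $X$. Up to zero rows and columns, $(a_{\mu\nu}(z))$ is the submatrix of $\lambda_z(a)$ indexed by the distinct arrows $(\mu z,|\mu|,z)$. So its $\ell^q$-operator norm is at most $\|a\|_q$. Put
\[
a_{N,q}=\sum_{\mu,\nu}h_\mu^{1-1/q}\,\mu\,a_{\mu\nu}\,\nu^*\,h_\nu^{1/q},
\]
where $h_\mu^0$ means the characteristic function of $\supp h_\mu$. For $g=(x,k,y)$ we have $a_{N,q}(g)=m(g)a(g)$, where
\[
m(g)=\sum_{(\mu,\nu):\ g\in Z(\mu,\nu)}h_\mu(x)^{1-1/q}h_\nu(y)^{1/q}.
\]
In this sum $\mu$ and $\nu$ determine each other, so $m\le1$ by H\"older's inequality. Each term is at least $\min(h_\mu(x),h_\nu(y))$, so $m\ge1-n/N$ on $\supp a$ by \eqref{eq:shift}. By \eqref{eq:decomp}, $\rho(a_{N,q})\to\rho(a)$ as $N\to\infty$.

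The vector $a_{N,2}\xi$ is obtained from $\xi$ by applying in turn the column $(h_\nu^{1/2})$, the diagonal matrix $(\nu^*)$, the matrix $(a_{\mu\nu})$, the diagonal matrix $(\mu)$ and the row $(h_\mu^{1/2})$. By Lemma \ref{lem:split} ii) and iv), $[a_{N,2}\xi]\lesssim\|a\|_2[\xi]$. Since $[\,\cdot\,]\lesssim\|\cdot\|$ on $Y_0$, the first inequality follows.

For the second, put $\zeta_\nu=\nu^*h_\nu^{1/p}\xi$ and $\eta_\mu=\sum_\nu a_{\mu\nu}\zeta_\nu$. The function $h_\nu$ vanishes off $Z(\nu)$. It equals $1/N$ on $Z(\nu)\cap\{\ell>|\nu|\}$ and $1-|\nu|/N$ on $Z(\nu)\cap\{\ell=|\nu|\}$. The sets of the first kind are disjoint for each of the $N$ values of $|\nu|$, and the sets of the second kind are all disjoint. So \eqref{eq:norm} gives $\sum_\nu\|\zeta_\nu\|^p\lesssim\|\xi\|^p$.

Let $\cQ$ be a partition of $K_F$ on whose sets all $a_{\mu\nu}$ are constant. A scalar matrix has the same norm on $\ell^p(Y)$ as on $\ell^p$. Hence, by \eqref{eq:norm} again,
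\[
\sum_{\mu}\sum_{W\in\cQ}\|1_W\eta_\mu\|^p\le\|a\|_p^p\sum_{\nu}\sum_{W\in\cQ}\|1_W\zeta_\nu\|^p\lesssim\|a\|_p^p\|\xi\|^p.
\]
Let $\cP$ be a partition of $K_F$ on whose sets all $h_\mu$ and all $\mu1_W\mu^*$, $W\in\cQ$, are constant. For given $\mu$ and $V\in\cP$, at most one $W\in\cQ$ has $1_V\mu1_W\ne0$. Using H\"older's inequality and then \eqref{eq:norm}, we get
\[
\sum_{V\in\cP}\|1_Va_{N,p}\xi\|^p\le\sum_{V,\mu}\|1_V\mu\eta_\mu\|^p=\sum_{\mu,W}\sum_V\|1_V\mu1_W\eta_\mu\|^p\lesssim\sum_{\mu,W}\|1_W\eta_\mu\|^p.
\]
One more application of \eqref{eq:norm} yields $\|a_{N,p}\xi\|\lesssim\|a\|_p\|\xi\|+[a_{N,p}\xi]$. Let $N\to\infty$ and use the first inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $\theta_-$ and $\theta_+$ be the infimum and the supremum of $[\xi]/\|\xi\|$ over $0\ne\xi\in Y_0$. We claim that
\begin{equation}\label{eq:lower}
\theta_+\|a\|_2\lesssim\|\rho(a)\|,\qquad\text{and}\qquad\|a\|_p\lesssim\|\rho(a)\|\ \text{ if }\theta_-=0.
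\end{equation}
Let $g_1,\dots,g_n\in G_x$ be distinct and let $A=(a(g_ig_j^{-1}))$. It suffices to bound the norms of such matrices. Choose disjoint compact open bisections $B_i\ni g_i$ with a common source, such that $a$ is constant on each $B_iB_j^{-1}$. By Lemma \ref{lem:branch} and minimality, that source contains a nonperiodic point. Apply \eqref{eq:pinch} at this point. For a small neighbourhood $V$ of it, the elements $s_i=1_{B_i}1_V$ satisfy
\[
s_i^*s_j=\delta_{ij}1_V,\qquad s_i^*as_j=A_{ij}1_V.
\]
For $\zeta\in1_VY$ and $z\in\CC^n$, put $J(z)=\sum_jz_js_j\zeta$. Then $J(Az)=(\sum_is_is_i^*)aJ(z)$, so $\|J(Az)\|\lesssim\|\rho(a)\|\,\|J(z)\|$. Lemma \ref{lem:split} iv), applied to a column and to a row, gives $[(z_j\zeta)_j]\approx\|z\|_2[\zeta]$. So by \eqref{eq:any} and Lemma \ref{lem:split} i),
\[
\|J(z)\|\approx\|z\|_p\|\zeta\|+\|z\|_2[\zeta].
\]
By Lemma \ref{lem:copies}, any vector of $Y_0$ can be moved into $1_VY$ without changing $[\,\cdot\,]$, and changing its norm by at most a constant factor. If $\theta_-=0$, let $[\zeta]/\|\zeta\|\to0$ to get $\|A\|_p\lesssim\|\rho(a)\|$. If $\theta_+>0$, then $p>2$ and $\|z\|_p\le\|z\|_2$. Choosing $\zeta\neq 0$ with $[\zeta]\gtrsim\theta_+\|\zeta\|$ gives $\theta_+\|A\|_2\lesssim\|\rho(a)\|$. This proves \eqref{eq:lower}.

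Since $a=a1_K$ for some $K$, the norm of $\rho(a)$ is comparable to that of its restriction to $Y_0$. Now combine \eqref{eq:lower} with Lemma \ref{lem:upper}. If $\theta_+=0$, which is the case when $p=1$, the theorem holds with $P=\{p\}$. If $\theta_-=0<\theta_+$, it holds with $P=\{2,p\}$. If $\theta_->0$, then $\theta_-\|a\xi\|\le[a\xi]\lesssim\|a\|_2\|\xi\|$, and it holds with $P=\{2\}$.
\end{proof}

\section{Non-simple completions of \topdf{$L_2$}{L2}}\label{sec:ex}

In this section $E=\cR_2$, $x=e_1^\infty$, and $O$ is the orbit of $x$, a countably infinite set.

\begin{proof}[Proof of Theorem \ref{thm:examples}, parts i) and ii)]
On $\ell^p(O)$ let $S_j\delta_y=\delta_{e_jy}$, and let $T_j$ be the transposed matrix. Then $T_1\delta_x=\delta_x$ and $T_2\delta_x=0$. If $p'$ is the conjugate exponent, then
\[
\|z_1S_1+z_2S_2\|=\|z\|_p,\qquad\|z_1T_1+z_2T_2\|=\|z\|_{p'}.
\]
Let $u_\lambda$ multiply $\delta_x$ by $\lambda$ and fix the other basis vectors.

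Suppose that $a\in\rho(L_2)$ has eigenvalue $2$ and is a finite rank perturbation of an operator of norm $r<2$. Then the spectrum of $a$ outside the closed disc of radius $r$ consists of isolated eigenvalues of finite multiplicity. The Riesz projection at $2$ is therefore a nonzero finite rank operator in the closed unital algebra generated by $a$. So the compact operators in $\ol{\rho(L_2)}$ form a nonzero proper closed ideal.

For ii), send $e_1,e_1^*,e_2,e_2^*$ to $S_1u_2,u_2^{-1}T_1,S_2,T_2$. Diagonal idempotents go to coordinate projections, and we may take $a=\rho(e_1)$.

For i), we perturb a non-spatial representation of the kind considered in \cite{Ph1}. Let $p<2$ and $i=\sqrt{-1}$, and define
\begin{align*}
\rho(e_1)&=2^{-1/p}(S_1+S_2),&\rho(e_1^*)&=2^{-1/p'}(T_1+T_2),\\
\rho(e_2)&=2^{-1/p}(S_1-S_2)u_i^{-1},&\rho(e_2^*)&=2^{-1/p'}u_i(T_1-T_2).
\end{align*}
These are contractions that satisfy the relations of $L_2$. The operator $a=2^{1/p'}\rho(e_1^*-ie_2^*)$ sends $\delta_x$ to $2\delta_x$. It is a rank one perturbation of $(1-i)T_1+(1+i)T_2$, whose norm is $2^{1/2+1/p'}<2$. For $p>2$, take the adjoints of the operators constructed on $\ell^{p'}(O)$ and exchange the roles of $e_j$ and $e_j^*$.
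\end{proof}

For part iii) we construct a ghost. Fix $\kappa=9/10$; all we use is that $\kappa<1$ and $3/(2\kappa)\le2\kappa$. Let $A(\T)$ be the Wiener algebra, with norm $\|f\|_A=\sum_k|\hat f(k)|$. It acts on bounded sequences by $f\cdot v=\hat f*v$. We need the following quantitative form of the construction of Malliavin and Kahane.

\begin{lem}\label{lem:mall}
There are a real function $g\in A(\T)$, a sequence $v\in\ell^\infty(\Z)$ and a constant $C$ such that $g\cdot v\ne0$, $g^2\cdot v=0$, and
\[
\|v1_S\|_2\le C(1+\log m)^{2\kappa}\qquad\text{whenever }S\subset\Z\text{ has }m\ge1\text{ elements}.
\]
\end{lem}
\begin{proof}
Let $X_k,X'_k$ be independent standard real Gaussian variables, and put
\[
h(\theta)=\sum_{k\ge1}k^{-1/\kappa}(X_k\cos4^k\theta+X_k'\sin4^k\theta).
\]
Almost surely $h\in A(\T)$. Let $c_n(t)$ be the $n$-th Fourier coefficient of $e^{ith}$. Then $\sum_n|c_n(t)|^4$ is the mean over $\theta,y,z\in[0,2\pi)$ of
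\[
\exp\big(it(h(\theta)-h(\theta+y)-h(\theta+z)+h(\theta+y+z))\big).
\]
Its expectation is the mean over $y,z$ of
\[
\exp\Big(-\frac{t^2}2\sum_kk^{-2/\kappa}|1-e^{i4^ky}|^2\,|1-e^{i4^kz}|^2\Big).
\]
The events $\{\cos4^ky\le0,\ \cos4^kz\le0\}$ have probability $1/4$. They are independent, since they depend on different base $4$ digits of $y/2\pi$ and $z/2\pi$. If the $k$-th event occurs and $k\le|t|^\kappa$, the $k$-th term contributes a factor of at most $e^{-2}$. Thus
\[
\Ex\sum_n|c_n(t)|^4\le\big(\tfrac34+\tfrac14e^{-2}\big)^{\lfloor|t|^\kappa\rfloor}.
\]
So we can fix $h\in A(\T)$ and $0<\eta<1$ with
\begin{equation}\label{eq:decay}
\int_\R(1+|t|)\,e^{\eta|t|^\kappa}\sup_n|c_n(t)|\,dt<\infty.
\end{equation}
As $c_0$ is integrable, the distribution of $h$ has a bounded continuous density. Let $g=h-s_0$, where $s_0$ is a point at which this density is positive. From now on $c_n(t)$ denotes the coefficients of $e^{itg}$. Then \eqref{eq:decay} still holds,and $\int c_0\ne0$ by Fourier inversion. Put
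\[
v(n)=\int_\R it\,c_n(t)\,dt,\qquad v_0(n)=\int_\R c_n(t)\,dt.
\]
Since $\frac d{dt}e^{itg}=ige^{itg}$, integration by parts gives $g\cdot v=-v_0\ne0$ and $g\cdot v_0=0$.

Let $\chi:\R\to[0,1]$ be smooth, compactly supported and equal to $1$ on $[-1,1]$. Put $\psi(s)=\int it\chi(t)e^{its}dt$. For $R\ge1$, the numbers $v_R(n)=\int it\chi(t/R)c_n(t)\,dt$ are the Fourier coefficients of $R^2\psi(Rg)$. As the distribution of $g$ has bounded density, $\|v_R\|_2=O(R^{3/2})$. By \eqref{eq:decay}, $\|v-v_R\|_\infty=O(e^{-\eta R^\kappa})$. Hence
\[
\|v1_S\|_2=O\big(R^{3/2}+\sqrt m\,e^{-\eta R^\kappa}\big).
\]
Take $R^\kappa=(1+\log m)/\eta$.
\end{proof}

Identify $G_x$ with $O\times\Z$, and call the sets $\{y\}\times\Z$ \emph{rows}. An \emph{$(m,n)$-set} is a subset of $O\times\Z$ that meets at most $n$ rows, each in at most $m$ points. Put
\[
\omega(m,n)=(1+\log m)^\kappa(1+\log mn)^\kappa.
\]
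Let $\mathcal Z$ be the Banach space of functions $\xi$ on $O\times\Z$ for which
\[
\|\xi\|=\sup\{\|\xi1_S\|_2/\omega(m,n):m,n\ge1,\ S\text{ an }(m,n)\text{-set}\}
\]
is finite. The regular representation $\lambda_x$ makes $L_2$ act on $\mathcal Z$, with $e_j$ moving $(y,k)$ to $(e_jy,k+1)$. A partial permutation deletes some rows and sends the others to distinct rows by translations. So it is a contraction.

For $f\in A(\T)$ put
\[
T_f=\sum_{k\ge0}\hat f(k)\lambda_x(e_1)^k+\sum_{k>0}\hat f(-k)\lambda_x(e_1^*)^k.
\]
Let $Q_y$ be the projection onto the row $\{y\}\times\Z$. Then $Q_x$ commutes with $T_f$, and $T_f$ acts on the row of $x$ by convolution with $\hat f$. The weight $\omega$ allows growth of order $(\log m)^{2\kappa}$ within one row, which accommodates $v$. On the other rows, $T_f$ loses only the exponent $\kappa$.

\begin{lem}\label{lem:toeplitz}
There is a constant $C$ such that for all $f\in A(\T)$ and all integers $N\ge1$,
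\[
\|T_f(1-Q_x)\|_{\cB(\mathcal Z)}\le C(1+\log N)^\kappa\big(\|f\|_\infty+N^{-1/2}\|f\|_A\big).
\]
\end{lem}
\begin{proof}
We first note that for all $m,n,M\ge1$,
\begin{equation}\label{eq:omega}
\omega(m\min(n,M),nM)\le(1+3\log M)^\kappa\,\omega(m,n).
\end{equation}
Indeed, put $s=\log\min(n,M)$. The factor $1+\log m$ is multiplied by at most $1+s$. The factor $1+\log mn\ge1+s$ is multiplied by at most $(1+s+2\log M)/(1+s)$.

A path $y\ne x$ begins with only finitely many copies of $e_1$. So $e_1$ acts as a disjoint union of unilateral shifts, both on $O\setminus\{x\}$ and on $(O\setminus\{x\})\times\Z$. On $\ell^2$ of the latter set, $T_f$ is therefore a direct sum of Toeplitz operators, and has norm at most $\|f\|_\infty$.

Let $\eta$ be supported on an $(m,n)$-set that avoids the row of $x$, with $\|\eta\|_2\le1$. The transposed matrix of $T_f$ sends $\eta$ to $\zeta=\sum_k\hat f(k)\eta_k$, where $\eta_k$ is a part of $\eta$ shifted by $-k$ steps. We have $\|\eta_k\|_2\le1$ and $\|\zeta\|_2\le\|f\|_\infty$. For distinct $k$, a given row of $\eta_k$ comes from distinct rows of $\eta$. So a linear combination of $M$ of the $\eta_k$ is supported on an $(m\min(n,M),nM)$-set.

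We now use Maurey's sampling argument \cite{Pi1}. Assuming $f\neq 0$, choose $k$ with probability $|\hat f(k)|/\|f\|_A$. This exhibits $\zeta$ as the mean of a random multiple of $\eta_k$ of norm at most $\|f\|_A$. The average of $M$ independent samples has mean square distance at most $\|f\|_A^2/M$ from $\zeta$. Thus for each $j\ge0$ there is a combination $\zeta_j$ of at most $4^jN$ of the $\eta_k$ such that
\[
\|\zeta-\zeta_j\|_2\le2^{-j}N^{-1/2}\|f\|_A.
\]
Put $\beta=\|f\|_\infty+N^{-1/2}\|f\|_A$. In the series $\zeta=\zeta_0+\sum_{j\ge1}(\zeta_j-\zeta_{j-1})$, the $j$-th term has $\ell^2$-norm at most $3\cdot2^{-j}\beta$ and involves at most $2\cdot4^jN$ of the $\eta_k$. By \eqref{eq:omega}, every finitely supported $\xi$ satisfies
\begin{align*}
\Big|\sum_{O\times\Z}\xi\zeta\Big|&\le3\beta\,\omega(m,n)\|\xi\|\sum_{j\ge0}2^{-j}\big(1+3\log(2\cdot4^jN)\big)^\kappa\\
&\le C(1+\log N)^\kappa\beta\,\omega(m,n)\|\xi\|.
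\end{align*}
This extends to all $\xi\in\mathcal Z$, because $\zeta\in\ell^1$, $\xi$ is bounded, and truncating $\xi$ does not increase its norm. Taking the supremum over $\eta$, $m$ and $n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}, part iii)]
Take $g$ and $v$ from Lemma \ref{lem:mall}. Let $Y\subset\mathcal Z$ consist of the functions all of whose rows are annihilated by $g^2$. This subspace is closed and invariant under $L_2$ and the $Q_y$. It contains a copy of $v$ supported on any single row, because $\omega(m,n)\ge(1+\log m)^{2\kappa}$. Let $\rho$ be the restriction of $\lambda_x$ to $Y$, and put $\fA=\ol{\rho(L_2)}$. We restrict all operators to $Y$; then $T_f\in\fA$ for every $f\in A(\T)$.

For $R\ge1$ let $f_R=\sin(Rg)/R$. Then
\[
f_R-g\in g^2A(\T),\qquad\|f_R\|_\infty\le1/R,\qquad\|f_R\|_A\le e^{R\|g\|_A}/R.
\]
The first relation gives $T_{f_R}Q_x=T_gQ_x$. Lemma \ref{lem:toeplitz} with $N=\lceil e^{2R\|g\|_A}\rceil$ gives $\|T_{f_R}(1-Q_x)\|=O(R^{\kappa-1})$. Hence $T_{f_R}\to T_gQ_x$ as $R\to\infty$. So $T_gQ_x$ belongs to $\fA$, and it is nonzero because $g\cdot v\ne0$.

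Let $J\subset\fA$ be the set of operators whose range is supported on finitely many rows. It is stable under multiplication by $\rho(L_2)$ on both sides, so $\ol J$ is a closed ideal, and it contains $T_gQ_x$. For each $a\in J$ there is $y$ with $Q_y(1-a)=Q_y$, whence $\|1-a\|\ge1$. Thus $0\ne\ol J\ne\fA$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:final}

\begin{proof}
The algebra $\fA$ is a completion of $L$ with bounded diagonal. We first show that it has no ghosts if $E$ satisfies Condition (K).

Let $c$ be a closed path at $w$, and let $a\in\bigcap_nc^n\fA(c^*)^n$. We may assume that $c$ is not a proper power. Put $x=c^\infty$; then $(x,|c|,x)$ generates $\Gamma_x$. With $d$ as in Lemma \ref{lem:branch}, the assignment $1\mapsto w$, $e_k\mapsto d^{k-1}c$ defines a $*$-homomorphism $\phi:L_\infty\to L$. It sends paths to paths and diagonal idempotents to diagonal idempotents, so it preserves partial permutations. Thus $\rho\phi$ is a nonzero uniformly bounded representation of $L_\infty$. By Theorem \ref{thm:three}, its norm is equivalent to a gauge invariant one. By Lemma \ref{lem:gauge}, the closure $\fB\subset\fA$ of its image has no ghosts.

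Every $b\in L$ agrees on $\Gamma_x$ with a linear combination of $w$ and powers of $c$ and $c^*$. So by \eqref{eq:pinch}, $1_Vb1_V\in\phi(L_\infty)$ for $V=Z(c^n)$ with $n$ large. Since $a-1_Vb1_V=1_V(a-b)1_V$, it follows that $a\in\fB$. Then $a\in\bigcap_n\phi(e_1)^n\fB\phi(e_1^*)^n=0$.

Part i) now follows from Theorems \ref{thm:ghost} and \ref{thm:record}, and part ii) from Theorem \ref{thm:pi}.

In part iii), the existence of $P$ and the assertion for $p=1$ are Theorem \ref{thm:three}. For uniqueness, take $t_k$ as in Lemma \ref{lem:copies} with $K\ne\emptyset$, and put $s_n=t_1+\dots+t_n$. Then $\|s_n\|_q=n^{1/q}$ and $\|s_n^*\|_q=n^{1-1/q}$. So the equivalence class of the norm determines $\min P$ and $\max P$, and hence $P$.

Finally, let $p>1$. The representation $\bigoplus_x\lambda_x$ on $\ell^p(G)$ realizes $P=\{p\}$. By Khintchine's inequality, $\ell^2(G)$ is isomorphic to a complemented subspace of an $L^p$-space. Letting $L$ act by $\bigoplus_x\lambda_x$ on that subspace, and by zero on a complement, realizes $P=\{2\}$. The direct sum of these two representations realizes $P=\{2,p\}$.
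\end{proof}

\begin{thebibliography}{99}

\bibitem{AAS} G. Abrams, P. Ara and M. Siles Molina, \emph{Leavitt path algebras}, Lecture Notes in Math. 2191, Springer, 2017.

\bibitem{AGPS} G. Aranda Pino, K. Goodearl, F. Perera and M. Siles Molina, \emph{Non-simple purely infinite rings}, Amer. J. Math. 132 (2010).

\bibitem{BKM} K. Bardadyn, B. Kwa\'sniewski and A. McKee, \emph{Banach algebras associated to twisted \'etale groupoids: simplicity and pure infiniteness}, arXiv:2406.05717.

\bibitem{BD} F. F. Bonsall and J. Duncan, \emph{Complete normed algebras}, Springer, 1973.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{CW} X. Chen and Q. Wang, \emph{Ideal structure of uniform Roe algebras of coarse spaces}, J. Funct. Anal. 216 (2004).

\bibitem{CN} J. Christensen and S. Neshveyev, \emph{(Non)exotic completions of the group algebras of isotropy groups}, arXiv:2012.11446.

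\bibitem{CD} Y. C. Chung and X. Du, \emph{Ideal structure of $\ell^p$ uniform Roe algebras}, arXiv:2606.11586.

\bibitem{CMR} G. Corti\~nas, D. Montero and M. E. Rodr\'iguez, \emph{Simplicity of $L^p$-graph algebras}, arXiv:2307.05555.

\bibitem{CR} G. Corti\~nas and M. E. Rodr\'iguez, \emph{$L^p$-operator algebras associated with oriented graphs}, arXiv:1712.08824.

\bibitem{DH} M. Daws and B. Horv\'ath, \emph{A purely infinite Cuntz-like Banach $*$-algebra with no purely infinite ultrapowers}, arXiv:2104.14989.

\bibitem{GT} E. Gardella and S. Tinghammar, \emph{Uniqueness theorems for $L^p$-operator graph algebras}, arXiv:2502.15591.

\bibitem{HS} J. H. Hong and W. Szyma\'nski, \emph{Purely infinite Cuntz--Krieger algebras of directed graphs}, Bull. London Math. Soc. 35 (2003).

\bibitem{JMST} W. B. Johnson, B. Maurey, G. Schechtman and L. Tzafriri, \emph{Symmetric structures in Banach spaces}, Mem. Amer. Math. Soc. 19 (1979), no. 217.

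\bibitem{Kah} J.-P. Kahane, \emph{Sur un th\'eor\`eme de Paul Malliavin}, C. R. Acad. Sci. Paris 248 (1959).

\bibitem{KR} E. Kirchberg and M. R\o rdam, \emph{Non-simple purely infinite $C^*$-algebras}, Amer. J. Math. 122 (2000).

\bibitem{LP} J. Lindenstrauss and A. Pe\l czy\'nski, \emph{Absolutely summing operators in $\mathcal L_p$-spaces and their applications}, Studia Math. 29 (1968).

\bibitem{Mal} P. Malliavin, \emph{Impossibilit\'e de la synth\`ese spectrale sur les groupes ab\'eliens non compacts}, Publ. Math. Inst. Hautes \'Etudes Sci. 2 (1959).

\bibitem{Ph1} N. C. Phillips, \emph{Analogs of Cuntz algebras on $L^p$ spaces}, arXiv:1201.4196.

\bibitem{Ph2} N. C. Phillips, \emph{Simplicity of UHF and Cuntz algebras on $L^p$ spaces}, arXiv:1309.0115.

\bibitem{Pi1} G. Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B. Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, \'Ecole Polytechnique.

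\bibitem{Pi2} G. Pisier, \emph{Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. 49 (2012).

\bibitem{Rig} S. W. Rigby, \emph{The groupoid approach to Leavitt path algebras}, in: Leavitt path algebras and classical $K$-theory, Springer, 2020.

\bibitem{Ros} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. 8 (1970).

\end{thebibliography}

\end{document}
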